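# The optimal mass range for normalized ground states of the mixed dispersion nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly the masses for which $\gamma\Delta^2u-\Delta u+\alpha u=|u|^{2\sigma}u$ has a normalized ground state, for every dimension and every mass-critical or mass-supercritical, $H^2$-subcritical exponent. For $N\le4$, ground states exist whenever the Pohozaev constraint is nonempty. For $N\ge5$, they exist up to and including the mass of the positive zero-frequency solution, and not beyond it. The main tool is a uniqueness and nondegeneracy theorem for positive solutions, valid at every frequency at which they exist. It also gives the exact range of masses for which ground states have one sign, and their uniqueness in that range.

## 1. Introduction

All functions are real-valued. We consider

$$\gamma\Delta^2u-\Delta u+\alpha u=|u|^{2\sigma}u\quad\text{in }\mathbb R^N,\qquad \gamma>0. \tag{1.1}$$

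The substitution $u(x)=\gamma^{-1/(2\sigma)}\tilde u(x/\sqrt\gamma)$ replaces $(\gamma,\alpha)$ by $(1,\gamma\alpha)$, and $\|u\|_2^2=\gamma^{N/2-1/\sigma}\|\tilde u\|_2^2$. We therefore take $\gamma=1$ throughout. Put

$$p=2\sigma+1,\qquad q=p+1,\qquad k=\frac{\sigma N}2,\qquad 4^*=\frac{4N}{(N-4)^+},$$

$$A(u)=\|\Delta u\|_2^2,\quad B(u)=\|\nabla u\|_2^2,\quad J(u)=\|u\|_q^q,\quad M(u)=\|u\|_2^2,$$

$$E=\frac A2+\frac B2-\frac Jq,\qquad Q=A+\frac B2-\frac kqJ .$$

For $0<\sigma N<4^*$, every $H^2$ solution of (1.1) satisfies the Pohozaev identity $Q(u)=0$ [3, Appendix]. For $4\le\sigma N<4^*$, define

$$\mathcal M(c)=\{u\in H^2(\mathbb R^N):M(u)=c,\ Q(u)=0\},\qquad \Gamma(c)=\inf_{\mathcal M(c)}E .$$

A *ground state of mass $c$* is a minimizer for $\Gamma(c)$.

Let $C_{GN}$ be the best constant in the Gagliardo–Nirenberg inequality

$$J\le C_{GN}\,A^{k/2}M^{(q-k)/2}. \tag{1.2}$$

Set $c_0=0$ if $\sigma N>4$, and $c_0=(q/(2C_{GN}))^{N/4}$ if $\sigma N=4$. For $c>0$, the set $\mathcal M(c)$ is nonempty exactly when $c>c_0$ (see Section 5).

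### Previous results

The main theorem of Bonheure, Casteras, Gou and Jeanjean [3, Theorem 1.3] gives a number $c_{N,\sigma}>c_0$ such that a ground state with multiplier $\alpha>0$ exists for $c_0<c<c_{N,\sigma}$. They obtain $c_{N,\sigma}=\infty$ when $N\le2$, when $N=3$ and $\sigma\le2$, and when $N=4$ and $\sigma=1$. For $N\ge5$ and $\sigma N=4$ they obtain $c_{N,\sigma}\ge(\frac N{N-4})^{N/4}c_0$. In the other cases their theorem covers sufficiently small masses.

For $N=3,4$ they reach all masses in the minimization problem restricted to radial functions [3, Theorem 1.5]. For $N\ge5$ they show that $\Gamma$ is eventually constant [3, Section 5]. I know of no later enlargement of their existence range. A sharp threshold of the kind proved below is known for a second-order quasilinear equation, by Jeanjean, Zhang and Zhong [9].

At fixed frequency, the uniqueness results for (1.1) that I know are one-dimensional, going back to Amick and Toland [1], or concern least-action solutions close to the second-order limit [4, 5]. For $N=3$ and $\alpha=0$, Zhou and Lei [15] proved symmetry and decay of positive solutions.

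### New results

Call $\alpha$ *admissible* if $0<\alpha\le\frac14$, or if $\alpha=0$ and $(N-2)p>N+2$. Let $X_\alpha=H^2(\mathbb R^N)$ for $\alpha>0$, and $X_0=\{u\in D^{1,2}(\mathbb R^N):\Delta u\in L^2\}$. Theorem 3 provides a unique positive radial solution $U_\alpha\in X_\alpha$ for each admissible $\alpha$.

If $N\ge5$ and $4\le\sigma N<4^*$, then $\alpha=0$ is admissible, and $U_0\in L^2$ by Lemma 2.2. Define

$$c_\infty=\infty\quad(N\le4),\qquad c_\infty=\|U_0\|_2^2\quad(N\ge5).$$

**Theorem 1 (optimal existence range).** *Let $N\ge1$, $4\le\sigma N<4^*$ and $c\in(c_0,\infty)$. A ground state of mass $c$ exists if and only if $c\le c_\infty$. Moreover:*

1. *If $c<c_\infty$, every ground state solves (1.1) with $\alpha>0$. The function $\Gamma$ is strictly decreasing on $(c_0,c_\infty)$.*
2. *If $N\ge5$, the ground states of mass $c_\infty$ are exactly the translates of $\pm U_0$, and $\Gamma(c)=E(U_0)$ for all $c\ge c_\infty$.*
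3. *If $N\ge5$ and $\sigma N=4$, then $c_\infty>(\frac N{N-4})^{N/4}c_0$.*

Thus the optimal value of $c_{N,\sigma}$ in [3, Theorem 1.3] is $c_\infty$.

**Theorem 2 (sign and uniqueness at fixed mass).** *Let $N\ge1$, $4\le\sigma N<4^*$, and $c_+=\|U_{1/4}\|_2^2$. Then $c_0<c_+<c_\infty$. The map $\alpha\mapsto\|U_\alpha\|_2^2$ is a $C^1$ bijection from $(0,\frac14]$ onto $[c_+,c_\infty)$ with negative derivative.*

*For $c\in(0,\infty)$, equation (1.1) has a nonnegative $H^2$ solution of mass $c$, for some $\alpha\in\mathbb R$, if and only if $c_+\le c\le c_\infty$. This solution is unique up to translation, and it is the only ground state of mass $c$ up to sign and translation. For $c_0<c<c_+$, every solution of mass $c$ changes sign.*

In [3], positive normalized solutions are obtained for $N\le4$ and large $c$, and it is left open whether they are ground states.

Both theorems rest on the following fourth-order counterpart of Kwong's theorem [11]. It assumes neither minimality nor a bound on the Morse index.

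**Theorem 3 (uniqueness at fixed frequency).** *Let $N\ge1$ and $0<\sigma N<4^*$.*

1. *If $\alpha$ is admissible, (1.1) has exactly one nontrivial nonnegative solution $U_\alpha\in X_\alpha$, up to translation. It is positive, radial and strictly decreasing.*
2. *The quadratic form of $\Delta^2-\Delta+\alpha-pU_\alpha^{p-1}$ on $X_\alpha$ has Morse index one. Its kernel is spanned by $\partial_1U_\alpha,\dots,\partial_NU_\alpha$.*
3. *The maximizers of $J^{2/q}/(A+B+\alpha M)$ on $X_\alpha\setminus\{0\}$ are exactly the nonzero multiples of translates of $U_\alpha$. The term $\alpha M$ is omitted when $\alpha=0$.*
4. *If $\alpha\in\mathbb R$ is not admissible, (1.1) has no nontrivial nonnegative solution in $H^2$.*

Uniqueness and symmetry of the sign-changing ground states, with $c<c_+$, are not addressed here.

### Method

The central step is Proposition 3.3, a radial spectral gap for every positive solution. We show that a second radial weighted eigenfunction, divided by the solution, is monotone. The term that measures the failure of scale invariance, divided by the solution, is monotone in the opposite direction. A dilation identity then gives the gap.

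Combining oscillation properties with a dilation identity is in the spirit of Frank, Lenzmann and Silvestre [8] and of Fall and Weth [7]. Deducing uniqueness from a local property of all positive solutions is a scheme recently used for other equations in [10, 14]. We carry it out with a normalized iteration of Petviashvili type (cf. [13]). The relaxation of the mass constraint to a ball follows Bieganowski and Mederski [2].

## 2. Basic properties of positive solutions

In Sections 2–4 we assume only $0<\sigma N<4^*$. Write $D=-\Delta$ and $P=D^2+D+\alpha$. When $N=1$, radial means even.

Since $p$ is subcritical, the usual local elliptic bootstrap shows that a solution in $H^2$ or $X_0$ is $C^4$, and that it tends to zero at infinity together with its derivatives of order at most three. Positive solutions are smooth.

Fix an admissible $\alpha$, and give $X=X_\alpha$ the Hilbert norm $\|u\|_X^2=A+B+\alpha M$. Then $C_c^\infty$ is dense in $X$. The embedding $X\subset L^q$ is continuous and locally compact. We factor

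$$P=(D+a)(D+b),\qquad 0\le a\le b,\quad a+b=1,\quad ab=\alpha .$$

Let $G_t=(D+t)^{-1}$, where $G_0$ is the Newtonian potential, and let $G=G_aG_b$. The operator $G$ is convolution with

$$G(x)=\int_0^\infty\Big(\int_0^\tau e^{-as-b(\tau-s)}ds\Big)(4\pi\tau)^{-N/2}e^{-|x|^2/(4\tau)}\,d\tau .$$

This kernel is positive, radial and strictly decreasing. For $f\in L^{q'}$, where $q'=q/p$, we have $Gf\in X$ and

$$\langle Gf,\varphi\rangle_X=\int f\varphi\qquad(\varphi\in X).$$

Thus (1.1) is equivalent to $u=G(|u|^{p-1}u)$.

If $\Omega$ is an open half-space, $y\mapsto\bar y$ is reflection in $\partial\Omega$, and $f$ is odd under this reflection, then

$$Gf(x)=\int_\Omega\big(G(x-y)-G(x-\bar y)\big)f(y)\,dy. \tag{2.1}$$

The kernel in (2.1) is strictly positive for $x,y\in\Omega$.

**Lemma 2.1.** *A nontrivial nonnegative solution $u\in X$ is positive. After a translation, it is radial and strictly decreasing.*

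*Proof.* Positivity follows from $u=Gu^p$. We use moving planes in integral form [6]. Fix a unit vector $e$, and put

$$\Omega_\lambda=\{x\cdot e>\lambda\},\qquad w_\lambda(x)=u(x)-u(\bar x),\qquad \Sigma_\lambda=\{x\in\Omega_\lambda:w_\lambda(x)>0\}.$$

By (2.1), $w_\lambda\le pG(1_{\Sigma_\lambda}u^{p-1}w_\lambda)$ on $\Sigma_\lambda$. Hence

$$\|w_\lambda\|_{L^q(\Sigma_\lambda)}\le C\|u\|_{L^q(\Sigma_\lambda)}^{p-1}\|w_\lambda\|_{L^q(\Sigma_\lambda)} .$$

So $\Sigma_\lambda$ is empty whenever $\|u\|_{L^q(\Sigma_\lambda)}$ is small, and in particular for large $\lambda$.

Let $\lambda_0$ be the infimum of those $\lambda$ for which $\Sigma_\mu=\emptyset$ for all $\mu\ge\lambda$. It is finite, because $u>0$ and $u\to0$ at infinity. If $w_{\lambda_0}\not\equiv0$, then (2.1) gives $w_{\lambda_0}<0$ in $\Omega_{\lambda_0}$. Dominated convergence then gives $\|u\|_{L^q(\Sigma_\lambda)}\to0$ as $\lambda\to\lambda_0$, contradicting the definition of $\lambda_0$. Hence $w_{\lambda_0}\equiv0$.

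For $\lambda>\lambda_0$ we have $w_\lambda\not\equiv0$, since $u$ is not periodic. Therefore $w_\lambda<0$ in $\Omega_\lambda$. So $u$ is symmetric about $\partial\Omega_{\lambda_0}$ and strictly decreases away from it. This hyperplane contains every maximum point of $u$. Since $e$ is arbitrary, the lemma follows. ∎

**Lemma 2.2.** *Let $u\in X$ be a positive radial solution. Then $x\cdot\nabla u\in L^q$. If $\alpha>0$, then $u$ and its derivatives of order at most three decay exponentially. If $\alpha=0$, then $u\in L^2$ if and only if $N\ge5$.*

*Proof.* Let $\alpha>0$. For small $\varepsilon>0$, the number $I=\int e^{\varepsilon|x|}G(x)\,dx$ is finite. The weights $\omega_n=\min(e^{\varepsilon|x|},n)$ satisfy $\omega_n(x)\le e^{\varepsilon|x-y|}\omega_n(y)$. Outside a fixed ball we have $Iu^{p-1}\le\frac12$. Thus $u=Gu^p$ gives

$$\|\omega_nu\|_\infty\le C+\tfrac12\|\omega_nu\|_\infty,$$

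with $C$ independent of $n$. So $u$ decays exponentially. Interior estimates for $(P-u^{p-1})u=0$ give the decay of the derivatives.

Let $\alpha=0$, so that $N\ge3$. Since $Du=G_1u^p>0$,

$$\big(ru'+(N-2)u\big)'=-rDu<0 .$$

Since $u'\in L^1(0,\infty)$, the function $ru'+(N-2)u$ tends to zero along a sequence $r\to\infty$. It is therefore positive. Hence $|ru'|\le(N-2)u$, which gives $x\cdot\nabla u\in L^q$. Also $r^{N-2}u$ is increasing, so $u\notin L^2$ for $N=3,4$.

Monotonicity and $u\in L^{2N/(N-2)}$ give $u\le C(1+r)^{-m}$ with $m=\frac{N-2}2>\frac2{p-1}$. We have $u\le G_0u^p$, because $G=G_0-G_1$. Moreover,

$$G_0\big[(1+r)^{-s-2}\big]\le C_s(1+r)^{-s}\qquad(0<s<N-2).$$

So the decay exponent $m$ can be replaced by any $s\le pm-2$ with $0<s<N-2$. The iterates of $m\mapsto pm-2$ tend to infinity, so every exponent below $N-2$ is reached. For $N\ge5$ we have $N-2>N/2$, and hence $u\in L^2$. ∎

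## 3. The spectral gap

Let $u\in X$ be any positive radial solution. Define $K\varphi=G(u^{p-1}\varphi)$, so that

$$\langle K\varphi,\psi\rangle_X=\int u^{p-1}\varphi\psi .$$

The operator $K$ is self-adjoint and positive on $X$. It is compact by Rellich's theorem, since $u^{p-1}\in L^{q/(q-2)}$. We have $Ku=u$, and the linearized quadratic form is $\langle(1-pK)\varphi,\varphi\rangle_X$.

Say that a radial function $f$ has *type $(+,-)$* if there are no radii $r_1<r_2$ with $f(r_1)<0<f(r_2)$.

**Lemma 3.1.** *Let $t\ge0$, and let $w,w_1,w_2\in C^2(\mathbb R^N)$ be radial and tend to zero at infinity.*

1. *If $(D+t)w$ has type $(+,-)$, so does $w$.*
2. *Put $f_i=(D+t)w_i$, and suppose $f_2,w_2>0$. If $f_1/f_2$ is nonincreasing in $r$, so is $w_1/w_2$.*

*Proof.* Suppose $w(r_1)<0<w(r_2)$ with $r_1<r_2$, and choose a zero $\rho\in(r_1,r_2)$ of $w$. By the maximum principle, $(D+t)w$ is negative somewhere in $\{|x|<\rho\}$ and positive somewhere in $\{|x|>\rho\}$. This proves (1). For (2), apply (1) to $w_1-\mu w_2$ for every $\mu\in\mathbb R$. ∎

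**Lemma 3.2.** *The function*

$$g=\frac{aG_au+bG_bu}{u},$$

*with the first term omitted if $a=0$, is nondecreasing and nonconstant. Moreover $gu\in L^q$ and $P(gu)=(D+2\alpha)u$.*

*Proof.* Since $(D+a)u=G_bu^p>0$, we have $Du/u>-a$. For any $\mu>-a$ we have $1+\mu>0$ and

$$(D+1+\mu)(D-\mu)u=\big(u^{p-1}-\alpha-\mu-\mu^2\big)u .$$

The right side has type $(+,-)$, because $u$ is decreasing. By Lemma 3.1(1), so does $Du-\mu u$. As this holds for all $\mu>-a$, the ratio $Du/u$ is nonincreasing.

For $t>0$, apply Lemma 3.1(2) with $w_1=u$ and $w_2=G_tu$. It shows that the positive function $u/G_tu$ is nonincreasing. So both summands of $g$ are nondecreasing.

If $g$ were constant, then $G_bu$ would be a multiple of $u$. Then $Du$, and hence $Pu=u^p$, would be multiples of $u$, which is impossible.

Finally, $G_t$ is bounded on $L^q$ for $t>0$, and $a(D+b)+b(D+a)=D+2\alpha$. ∎

Let $Y=\{\varphi\in X_{\rm rad}:\langle\varphi,u\rangle_X=0\}$. Let $\nu>0$ be the largest eigenvalue of $K$ on $Y$.

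**Proposition 3.3.** *We have $p\nu<1$.*

*Proof.* **Step 1: there is a $\nu$-eigenfunction $\varphi\in Y$ such that $\varphi/u$ is nonincreasing.**

Let $h$ be bounded, smooth, radial and nonincreasing. Apply Lemma 3.1(2) first with $t=b$ and then with $t=a$. This shows that

$$\frac{G_b(u^ph)}{G_b(u^p)}\qquad\text{and then}\qquad\frac{G_aG_b(u^ph)}{G_aG_b(u^p)}=\frac{K(uh)}u$$

are nonincreasing. The numerators and denominators are smooth. They vanish at infinity because the kernel of $G_b$ is integrable and $|K(uh)|\le\|h\|_\infty u$. Thus $K(uh)/u$ is again bounded, smooth, radial and nonincreasing.

Every radial $C_c^\infty$ function is a difference of two nonincreasing ones. Since $u$ is smooth and positive, the functions $uh_0$, with $h_0\in C_c^\infty$ radial and nonincreasing, span a dense subspace of $X_{\rm rad}$. Choose such an $h_0$ for which $uh_0$ has nonzero projection $\varphi$ onto the $\nu$-eigenspace of $K|_Y$. Subtracting a constant from $h_0$, we arrange $uh_0\in Y$ without changing $\varphi$.

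By the spectral theorem, $\nu^{-n}K^n(uh_0)\to\varphi$ in $X$. The function $\varphi$ is smooth by elliptic regularity, and $h:=\varphi/u$ is nonincreasing. Also

$$\int u^qh=\langle u,\varphi\rangle_X=0, \tag{3.1}$$

so $h$ is not constant.

**Step 2: the dilation identity.** Let $z=x\cdot\nabla u\in L^q$. From $D(x\cdot\nabla)=(x\cdot\nabla)D+2D$ we get

$$Pz=pu^{p-1}z+(4D^2+2D)u=pu^{p-1}z+4Pu-2(D+2\alpha)u .$$

By Lemma 3.2, $P$ annihilates the $L^q$ function $z-pG(u^{p-1}z)-4u+2gu$. The Fourier transform of this function is supported in $\{0\}$. It is therefore a polynomial, and so it vanishes:

$$z-pG(u^{p-1}z)=4u-2gu .$$

Multiply by $u^{p-1}\varphi\in L^{q'}$ and integrate. The symmetry of $G$, the relation $K\varphi=\nu\varphi$ and (3.1) give

$$(1-p\nu)\int u^pzh=-2\int u^qgh. \tag{3.2}$$

**Step 3: signs.** Put $d\mu=u^q\,dx$. By Hölder's inequality, $g$, $h$ and $gh$ are $\mu$-integrable. By (3.1),

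$$2\mu(\mathbb R^N)\int gh\,d\mu=\iint\big(g(x)-g(y)\big)\big(h(x)-h(y)\big)\,d\mu(x)\,d\mu(y).$$

The integrand is nonpositive. It is negative when $|x|$ is small and $|y|$ is large. So the right side of (3.2) is positive.

Using (3.1) once more,

$$\int u^pzh=\frac1q\int h\operatorname{div}(xu^q)=\frac{|S^{N-1}|}q\int_0^\infty h\,(r^Nu^q)'\,dr=-\frac{|S^{N-1}|}q\int_0^\infty r^Nu^qh'\,dr>0 .$$

The boundary term $r^Nu^qh$ vanishes at $r=0$. It also tends to zero along a sequence $r\to\infty$, because $u^qh\in L^1(\mathbb R^N)$. Now (3.2) gives $1-p\nu>0$. ∎

## 4. Proof of Theorem 3

**Part 1.** Let $\mathcal C$ be the set of nonnegative, radial, nonincreasing $w\in X$ with $\|w\|_X=1$. It is nonempty and closed. Normalized line segments show that it is connected.

The set $\mathcal C$ is relatively compact in $L^q$. Indeed, it is bounded in $L^s$, where $s=2$ if $\alpha>0$ and $s=2N/(N-2)$ if $\alpha=0$. In both cases $s<q$, and monotonicity gives $w(r)\le Cr^{-N/s}$. So the $L^q$ tails are uniformly small, and Rellich's theorem applies.

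The map

$$\Phi(w)=\frac{G(|w|^{p-1}w)}{\|G(|w|^{p-1}w)\|_X}$$

is $C^1$ on $X_{\rm rad}\setminus\{0\}$. It preserves $\mathcal C$, since a convolution of nonnegative radial nonincreasing functions is again such a function. By Lemma 2.1, its fixed points in $\mathcal C$ are exactly the functions $u/\|u\|_X$ with $u$ a positive radial solution.

At such a fixed point the derivative of $\Phi$ is $p\Pi K$, where $\Pi$ is the orthogonal projection onto $Y$. Its norm is $p\nu<1$ by Proposition 3.3. Hence every fixed point in $\mathcal C$ attracts a neighbourhood of itself.

For $w\in\mathcal C$, convexity of $J$ gives

$$J(\Phi w)-J(w)\ge q\langle Gw^p,\Phi w-w\rangle_X=\frac q2\|Gw^p\|_X\|\Phi w-w\|_X^2. \tag{4.1}$$

Let $w_n=\Phi^nw$. Then $J(w_n)$ is nondecreasing and bounded, and

$$\|Gw_n^p\|_X\ge J(w_n)\ge J(w)>0.$$

Together with compactness in $L^q$, this shows that $(w_n)$ is relatively compact in $X$. Any limit point $w_*$ satisfies $J(\Phi w_*)=J(w_*)$, so it is a fixed point by (4.1). Since $w_*$ is attracting, $w_n\to w_*$.

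The basins of attraction of the fixed points are therefore disjoint, nonempty, relatively open sets covering the connected set $\mathcal C$. So there is exactly one fixed point. Only one positive multiple of it solves (1.1). With Lemma 2.1, this proves part 1. We have also shown that

$$J(w)\le J\big(U_\alpha/\|U_\alpha\|_X\big)\qquad(w\in\mathcal C). \tag{4.2}$$

**Part 2.** Let $u=U_\alpha$. Fix a unit vector $e$, and put $\Omega=\{x\cdot e>0\}$ and $w=-\partial_eu$. Since $\nabla u\in L^2\cap L^\infty$, we may differentiate $u=Gu^p$. This gives $w\in X$ and $Kw=w/p$. By Lemma 2.1 and (2.1), $w>0$ in $\Omega$.

Suppose that $\psi\ne0$ is odd across $\partial\Omega$ and that $K\psi=\kappa\psi$ with $\kappa\ge1/p$. Take absolute values in (2.1), multiply by $u^{p-1}w$, and integrate over $\Omega$:

$$\kappa\int_\Omega u^{p-1}w|\psi|\le\frac1p\int_\Omega u^{p-1}w|\psi| .$$

The inequality is strict if $\psi$ changes sign in $\Omega$. Hence $\psi$ has one sign there, and $\langle\psi,w\rangle_X=p\int u^{p-1}w\psi\ne0$.

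Now let $K\varphi=\kappa\varphi$ with $\kappa\ge1/p$, and let $\varphi$ be orthogonal to $u,\partial_1u,\dots,\partial_Nu$. For every $e$, the odd part of $\varphi$ across $\partial\Omega$ is orthogonal to $\partial_eu$, so it vanishes. Thus $\varphi$ is radial, and Proposition 3.3 gives $\varphi=0$.

So $1-pK$ is negative on $u$, zero on the $\partial_ju$, and positive definite on the orthogonal complement of their span.

**Part 3.** Let $\|w\|_X=1$. Let $f$ be the symmetric decreasing rearrangement of $|w|^p$, and put $\tilde w=Gf/\|Gf\|_X\in\mathcal C$. The Cauchy–Schwarz inequality, positivity of the kernel, Riesz's rearrangement inequality and Hölder's inequality give, in turn,

$$\|w\|_q^q\le\|G(|w|^{p-1}w)\|_X\le\|G|w|^p\|_X\le\|Gf\|_X=\int f\tilde w\le\|w\|_q^p\|\tilde w\|_q .$$

With (4.2), this shows that $U_\alpha$ is a maximizer.

If $w$ is a maximizer, equality holds throughout. The first equality says that a positive multiple of $w$ solves (1.1). The second says that $w$ has one sign. Part 1 then identifies $w$.

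**Part 4.** Let $u\in H^2$ be a nontrivial solution.

If $\alpha=0$, then $A+B=J$ and $A+B/2=kJ/q$. These force $2k>q$, that is,

$$(N-2)p>N+2. \tag{4.3}$$

So $\alpha=0$ is admissible. This argument does not use the sign of $u$.

Suppose now that $u\ge0$ and $\alpha<0$. Write $P=(D+1+\mu)(D-\mu)$ with $\mu>0$. Then $(D-\mu)u=G_{1+\mu}u^p>0$. Let $\eta>0$ be the first Dirichlet eigenfunction of a ball so large that its eigenvalue $\lambda_1$ is less than $\mu$. Green's formula on this ball gives the contradiction

$$0<\int\eta\,(D-\mu)u\le(\lambda_1-\mu)\int\eta u\le0 .$$

Finally, suppose that $u\ge0$ and $\alpha>\frac14$. For $\omega(x)=e^{-\varepsilon|x-y|^2/2}$ and $\rho=\varepsilon^2|x-y|^2$, direct computation gives $P\omega=\Theta(\rho)\omega$, where

$$\Theta(\rho)=\rho^2-\big(1+(2N+4)\varepsilon\big)\rho+\alpha+N\varepsilon+N(N+2)\varepsilon^2 .$$

Fix $\varepsilon>0$ so small that $\delta:=\min_{\mathbb R}\Theta>0$. Choose $R$ such that $u^{p-1}<\delta$ for $|x|>R$. Then choose $|y|$ so large that $\Theta(\rho)>\|u\|_\infty^{p-1}$ for $|x|\le R$. Now $\Theta(\rho)>u^{p-1}$ everywhere. But testing the equation with $\omega$ gives $\int(\Theta(\rho)-u^{p-1})u\omega=0$, a contradiction. ∎

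## 5. Proof of Theorem 1

From now on $4\le\sigma N<4^*$, so $2\le k<q$. The dilation $(\lambda\star u)(x)=\lambda^{N/4}u(\sqrt\lambda x)$ preserves mass. For $u\in H^2\setminus\{0\}$, put

$$e_u(\lambda)=E(\lambda\star u)=\frac{\lambda^2}2A+\frac\lambda2B-\frac{\lambda^k}qJ,\qquad\text{so that}\qquad Q(\lambda\star u)=\lambda e_u'(\lambda).$$

The function

$$\frac{e_u'(\lambda)}\lambda=A+\frac B{2\lambda}-\frac kq\lambda^{k-2}J$$

has strictly negative derivative. It has a zero $\lambda(u)$ exactly when $u$ lies in the open set

$$\mathcal O=H^2\setminus\{0\}\quad(k>2),\qquad\mathcal O=\{u:A<2J/q\}\quad(k=2).$$

By the definition of $C_{GN}$, the set $\mathcal O$ contains a function of mass $c$ exactly when $c>c_0$. This justifies the claim about $\mathcal M(c)$ in the introduction.

The point $\lambda(u)$ is the unique maximum point of $e_u$, and $e_u''(\lambda(u))<0$. Hence

$$F(u)=\max_{\lambda>0}e_u(\lambda)$$

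is a smooth function of $(A,B,J)$, and so $F\in C^2(\mathcal O)$. If $Q(u)=0$, then $\lambda(u)=1$, and implicit differentiation gives

$$F'(u)=E'(u),\qquad F''(u)[\varphi,\varphi]=E''(u)[\varphi,\varphi]+\frac{(Q'(u)\varphi)^2}{|e_u''(1)|}. \tag{5.1}$$

For $c>c_0$, consider the relaxed problem

$$\tilde\Gamma(c)=\inf_{\mathcal A(c)}W,\qquad\mathcal A(c)=\{u\in H^2:0<M(u)\le c,\ Q(u)\le0\},$$

where

$$W=E-\frac Qk=\frac{k-2}{2k}A+\frac{k-1}{2k}B .$$

Clearly $\tilde\Gamma(c)\le\Gamma(c)$.

**Lemma 5.1.** *We have $\inf_{\mathcal A(c)}J>0$, and the sublevel sets of $W$ in $\mathcal A(c)$ are bounded in $H^2$. The infimum $\tilde\Gamma(c)$ is attained, and every minimizer satisfies $Q=0$.*

*Proof.* Constants may depend on $c$. On $\mathcal A(c)$, (1.2) gives

$$A+\frac B2\le\frac kqJ\le CA^{k/2}. \tag{5.2}$$

If $k>2$, this bounds $A$ and $J$ from below, and $W$ controls $A+B$.

If $k=2$, put $s=N(\frac12-\frac1q)=\frac4q\in(0,2)$. For small $\tau>0$, the Sobolev and Hölder inequalities give

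$$J^{2/q}\le C\int|\xi|^{2s}|\hat u|^2\le CA^{(s-\tau)/2}B^\tau M^{1-(s+\tau)/2}.$$

Thus $A\le CJ\le CA^{1-\theta/2}B^\theta$ with $\theta=q\tau/2$, and hence $A\le CB^2$. So a bound on $W=B/4$ gives a bound in $H^2$. Also $B\le CA\le CB^2$ by (5.2). This bounds $B$, and hence $J$, from below.

Let $(u_n)$ be a minimizing sequence. It is bounded in $H^2$ and does not tend to zero in $L^q$. By Lions' lemma [12, Lemma I.1] and interpolation, after translations and passage to a subsequence, $u_n\to u\ne0$ weakly in $H^2$ and almost everywhere. Put $v_n=u_n-u$. Weak convergence and the Brezis–Lieb lemma give

$$T(u_n)=T(u)+T(v_n)+o(1)\qquad\text{for }T=M,\,Q,\,W.$$

If $Q(u)>0$, then $v_n\in\mathcal A(c)$ for large $n$, while $W(v_n)\to\tilde\Gamma(c)-W(u)<\tilde\Gamma(c)$. This is impossible. So $u\in\mathcal A(c)$, and $u$ is a minimizer by weak lower semicontinuity.

If a minimizer had $Q(u)<0$, then $\lambda\star u$ with $\lambda$ slightly less than $1$ would lie in $\mathcal A(c)$ and have smaller $W$. ∎

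**Lemma 5.2.** *If $c_0<c<c_\infty$, every minimizer $u$ for $\tilde\Gamma(c)$ has mass $c$ and solves (1.1) with $\alpha>0$.*

*Proof.* For $v\in\mathcal O$ with $M(v)\le c$,

$$F(v)=W(\lambda(v)\star v)\ge\tilde\Gamma(c)=F(u).$$

So $u$ minimizes $F$ on $\mathcal O\cap\{M\le c\}$. By (5.1) and the multiplier rule for an inequality constraint, $u$ solves (1.1) with some $\alpha\ge0$, and $M(u)=c$ if $\alpha>0$.

Suppose $\alpha=0$, so that $F'(u)=0$. If $\int u\varphi<0$, then $M(u+t\varphi)\le c$ for small $t>0$, and therefore $F''(u)[\varphi,\varphi]\ge0$. Since the quadratic form is even and continuous, this inequality holds for all $\varphi\in H^2$. By (5.1),

$$E''(u)\ge0\quad\text{on }\ker Q'(u). \tag{5.3}$$

By (4.3), $\alpha=0$ is admissible. On $X=X_0$, consider the compact self-adjoint operator $K\varphi=G(|u|^{p-1}\varphi)$. It satisfies $Ku=u$. If $K$ had an eigenvalue greater than $1$, the form $E''(u)=\langle(1-pK)\cdot,\cdot\rangle_X$ would be negative definite on a plane in $X_0$. By density it would be negative definite on a plane in $H^2$, contradicting (5.3). Thus

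$$\int|u|^{p-1}\varphi^2\le\|\varphi\|_X^2\qquad(\varphi\in X_0). \tag{5.4}$$

If $u$ changed sign, then $\varphi=G|u|^p$ would satisfy $\varphi>|u|$ everywhere. We would get

$$\|\varphi\|_X^2=\int|u|^p\varphi<\int|u|^{p-1}\varphi^2,$$

contrary to (5.4). So $u$ has one sign, and by Theorem 3 it is a translate of $\pm U_0$.

For $N\le4$ this contradicts $u\in L^2$, by Lemma 2.2. For $N\ge5$ it gives $c_\infty=M(u)\le c$, again a contradiction. Hence $\alpha>0$. ∎

**Lemma 5.3.** *Let $\alpha$ be admissible, with $U_\alpha\in L^2$. Let $w\in H^2\setminus\{0\}$ satisfy $Q(w)=0$ and $\alpha M(w)=\alpha M(U_\alpha)$. Then $E(w)\ge E(U_\alpha)$, with equality only if $w$ is a translate of $\pm U_\alpha$.*

*Proof.* Choose $\lambda>0$ such that $(A+B)(\lambda\star w)=(A+B)(U_\alpha)$. Theorem 3(3) gives $J(\lambda\star w)\le J(U_\alpha)$. Hence

$$E(w)\ge E(\lambda\star w)\ge E(U_\alpha).$$

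Equality forces $\lambda=1$ and makes $w$ a maximizer in Theorem 3(3) with the same norm as $U_\alpha$. ∎

*Proof of Theorem 1.* **(1)** Let $c_0<c<c_\infty$. By Lemmas 5.1 and 5.2, $\tilde\Gamma(c)$ is attained in $\mathcal M(c)$. So $\tilde\Gamma(c)=\Gamma(c)$, and the two problems have the same minimizers. All of them have $\alpha>0$.

If $c<c'<c_\infty$, a ground state of mass $c$ belongs to $\mathcal A(c')$. By Lemma 5.2 it is not a minimizer there. Hence $\Gamma(c')<\Gamma(c)$.

**(2)** Let $N\ge5$. Lemma 5.3 with $\alpha=0$ gives $E\ge E(U_0)$ on every $\mathcal M(c)$, with equality only at translates of $\pm U_0$. Since $U_0\in\mathcal M(c_\infty)$, this settles the case $c=c_\infty$.

For $c>c_\infty$, choose $\chi\in C_c^\infty$ of mass $c-c_\infty$, and put $v_\lambda=U_0+\lambda\star\chi$. As $\lambda\to0$, the function $\lambda\star\chi$ tends to zero weakly in $L^2$ and strongly in $X_0$. Hence $M(v_\lambda)\to c$ and $(A,B,J)(v_\lambda)\to(A,B,J)(U_0)$. Therefore

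$$\Gamma(c)\le F\Big(\sqrt{c/M(v_\lambda)}\,v_\lambda\Big)\longrightarrow F(U_0)=E(U_0).$$

So $\Gamma(c)=E(U_0)$. By the equality case above, it is not attained. This also completes the proof of the existence criterion.

**(3)** Let $\sigma N=4$ and $N\ge5$. For $U_0$, the identities $A+B=J$ and $Q=0$ give $A=\frac{N-4}{N+4}J$. Inequality (1.2) reads

$$J\le\frac{N+4}N\Big(\frac{c_\infty}{c_0}\Big)^{4/N}A.$$

Thus $(c_\infty/c_0)^{4/N}\ge N/(N-4)$.

If equality held, $U_0$ would optimize (1.2). It would then solve $\Delta^2U_0+\mu_1U_0=\mu_2U_0^p$ with $\mu_1,\mu_2>0$. Eliminating $U_0^p$ by means of (1.1), we would find a nonzero polynomial in $\Delta$ that annihilates $U_0\in L^2$. By the Fourier transform, this is impossible. ∎

## 6. Proof of Theorem 2

Put $m(\alpha)=M(U_\alpha)$ for $0<\alpha\le\frac14$. By Lemma 5.3, $U_\alpha$ is the only ground state of mass $m(\alpha)$, up to sign and translation. In particular $c_0<m(\alpha)\le c_\infty$, by Theorem 1.

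**Smoothness.** By Theorem 3(2) and the Fredholm alternative, $L=P-pU_\alpha^{p-1}$ is an isomorphism from $H^2_{\rm rad}$ to its dual. Apply the implicit function theorem to $Pu=u_+^p$. For nearby frequencies in $(0,\frac14]$, the resulting solutions satisfy $u=Gu_+^p>0$. They therefore coincide with those of Theorem 3. Thus $\alpha\mapsto U_\alpha$ is $C^1$ in $H^2$.

Write $U=U_\alpha$ and $\dot U=\partial_\alpha U_\alpha$. Then

$$L\dot U=-U,\qquad m'(\alpha)=-2\langle L\dot U,\dot U\rangle .$$

**Monotonicity.** By Lemma 2.2, $\zeta=\partial_\lambda(\lambda\star U)|_{\lambda=1}$ belongs to $H^2_{\rm rad}$. Dilations preserve mass, and $U$ is a critical point of $E+\frac\alpha2M$. Hence

$$\langle L\zeta,\zeta\rangle=e_U''(1)<0,\qquad\langle L\dot U,\zeta\rangle=-\int U\zeta=0 .$$

A nondegenerate form of index one is strictly positive on every nonzero vector that is form-orthogonal to a negative vector. Since $\dot U\ne0$, we obtain $m'(\alpha)<0$.

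**Range.** Let $\ell=\lim_{\alpha\downarrow0}m(\alpha)\le c_\infty$. We claim that $\ell=c_\infty$, and we may assume $\ell<\infty$. Then $U_\alpha\in\mathcal A(\ell)$, and $W(U_\alpha)=\Gamma(m(\alpha))\le\Gamma(c_+)$. By Lemma 5.1, the family $(U_\alpha)$ is bounded in $H^2$ and bounded away from zero in $L^q$.

These functions are radial and decreasing. So, along a sequence $\alpha\downarrow0$, they converge weakly in $H^2$ and strongly in $L^q$. The limit is a nontrivial nonnegative $H^2$ solution with $\alpha=0$ and mass at most $\ell$. Theorem 3 and Lemma 2.2 show that it is $U_0$ and that $N\ge5$. Hence $c_\infty\le\ell$, which proves the claim.

Thus $m$ maps $(0,\frac14]$ bijectively onto $[c_+,c_\infty)$. By Theorem 3 and Lemma 2.2, the nontrivial nonnegative $H^2$ solutions of (1.1), over all $\alpha\in\mathbb R$, are the translates of $U_\alpha$ for $0<\alpha\le\frac14$, together with the translates of $U_0$ when $N\ge5$. The remaining assertions follow from this list and Theorem 1(2). ∎

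## 7. The two borderline limits

For $(N,\sigma)=(3,2)$ and $(4,1)$, the arXiv version of [3] conjectures, at the end of Section 5, that $\Gamma(c)\to0$ as $c\to\infty$. The limit is in fact positive.

**Proposition 7.1.** *In these two cases $\lim_{c\to\infty}\Gamma(c)=S^{N/2}/N$, where $S$ is the best constant in $S\|u\|_{2N/(N-2)}^2\le\|\nabla u\|_2^2$.*

*Proof.* Here $q=2N/(N-2)$ and $k=q/2$. For $u\in\mathcal M(c)$,

$$E(u)=F(u)\ge\max_{\lambda>0}\Big(\frac\lambda2B-\frac{\lambda^{q/2}}qJ\Big)=\frac1N\Big(\frac B{J^{2/q}}\Big)^{N/2}\ge\frac{S^{N/2}}N .$$

Conversely, let $0\ne w\in C_c^\infty$ and $w_R=R^{-(N-2)/2}w(\cdot/R)$. This scaling preserves $B$ and $J$, while $A(w_R)=R^{-2}A(w)$ and $M(w_R)=R^2M(w)$. So $w_R\in\mathcal O$ for large $R$, and

$$\Gamma\big(R^2M(w)\big)\le F(w_R)\longrightarrow\frac1N\Big(\frac{B(w)}{J(w)^{2/q}}\Big)^{N/2}\qquad(R\to\infty).$$

Taking the infimum over $w$ completes the proof. ∎
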